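# A short proof of the Chen–Xi classification of centralizer matrix algebras up to singular equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Xi determined when the centralizers of two square matrices over a field have equivalent singularity categories. We give a short proof of their theorem, over every field. If $d_1\mid\dots\mid d_s$ are the invariant factors of a matrix $c$, then tensoring with the associated graded space of the flag $\ker d_1(c)\subseteq\dots\subseteq\ker d_s(c)$ is a singular equivalence from a commutative algebra to the centralizer of $c$. This follows from the tensor–Hom adjunction and one four-term exact sequence.

## 1. Introduction

Let $R$ be any field and put $O=R[x]$. Modules are finitely generated left modules. Functors and algebra isomorphisms are $R$-linear. For a finite-dimensional algebra $A$, the singularity category $D_{sg}(A)$ is the Verdier quotient of the bounded derived category $D^b(A)$ by the perfect complexes. For $c\in M_n(R)$, let $S(c)=\{a\in M_n(R): ac=ca\}$.

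Let $f\in O$ be monic and irreducible. Let $t_1<\dots<t_r$ be the distinct exponents $t$ for which $f^t$ is an elementary divisor of $c$. The *gaps* of $c$ at $f$ are
$$t_1,\quad t_2-t_1,\quad\dots,\quad t_r-t_{r-1}.$$
Let $\operatorname{Sg}(c)$ be the multiset of pairs
$$\big(\text{isomorphism class of } O/(f),\ m\big),$$
with one pair for each $f$ and each occurrence of a gap $m\ge2$ at $f$.

Two matrices $c,c'$ are *$Sg$-equivalent* if $\operatorname{Sg}(c)=\operatorname{Sg}(c')$. This is Definition 3.1(2) of [CX], where the pairs are grouped by first entry: the fields that occur are called $Q_{c,i}$, and the multiset of gaps paired with $Q_{c,i}$ is called $\mathcal D_{c,i}$.

**Theorem 1** (Chen–Xi [CX, Theorem 1.1]). *For square matrices $c,c'$ over $R$, of any sizes, the following are equivalent.*

(i) *$D_{sg}(S(c))$ and $D_{sg}(S(c'))$ are equivalent as triangulated $R$-categories.*

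(ii) *They are equivalent as $R$-categories.*

(iii) *The matrices $c$ and $c'$ are $Sg$-equivalent.*

### Previous proofs

The main difficulty is to compute $D_{sg}(S(c))$ as a triangulated category. As noted in [CX], the case $R=\mathbb C$ was treated by Kalck and Karmazyn [KK, Remark 4.11, Corollary 4.13], using resolutions of surface singularities. To my knowledge, the only previous proof over an arbitrary field is that of [CX]. It runs as follows.

1. Reduce to a basic algebra with a single prime $f$, and use approximation sequences to put a relative Frobenius exact structure on the $O/(f^t)$-modules.
2. Identify its stable category with the singularity category, using the Morita-type theorem for Frobenius categories of Kalck, Iyama, Wemyss and Yang [KIWY].
3. Construct a Frobenius subcategory for each gap, checking closure under push-outs, pull-backs and extensions.
4. Compute the stable categories of these subcategories by lifting morphisms, and check that they are orthogonal.
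5. Compare the resulting products, using Auslander–Reiten quivers and a lemma of Li and Xi [LX] on stable equivalences.

### What is new

We replace steps 1–4 by a single adjunction. Let $d_1\mid\dots\mid d_s$ be the invariant factors of $c$, let $d_0=1$, and put
$$q_i=d_i/d_{i-1},\qquad B_i=O/(q_i),\qquad \Delta_i=\ker d_i(c)\big/\ker d_{i-1}(c).$$
Then $\Delta_i$ is an $S(c)$–$B_i$-bimodule, with $x$ acting as $c$. We allow $q_i=1$, in which case $B_i$ and $\Delta_i$ are zero.

**Theorem 2.** *The functor $(Y_i)_i\mapsto\bigoplus_i\Delta_i\otimes_{B_i}Y_i$ induces a triangle equivalence*
$$\prod_{i=1}^s D_{sg}(B_i)\ \xrightarrow{\ \sim\ }\ D_{sg}(S(c)).$$

The existence of some such equivalence is a reformulation of [CX, Theorem 4.7]. The explicit functor and the proof are the contribution of this note. The proof needs no Frobenius categories, Gorenstein projective modules or Morita reduction, and it computes no morphism space in a stable or singularity category. It uses only the rational canonical form and basic facts about derived functors and Verdier quotients.

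Step 5 is replaced by a direct argument in Section 3. The only further theorem quoted there is the standard one that, for a self-injective algebra $A$, the natural functor $A\text{-}\underline{\mathrm{mod}}\to D_{sg}(A)$ is a triangle equivalence [Ri, Theorem 2.1]. No result of [CX], [KIWY], [KK] or [LX] is used.

Two general techniques are borrowed. Passing an adjunction to singularity categories appears in [Or]; see also [CLW] for singular equivalences given by bimodules. The $\Delta_i$ play the role of the standard modules of a stratified algebra [CPS], and the induction at the end of Section 2 is familiar from that theory.

## 2. Proof of Theorem 2

Regard $V=R^n$ as an $O$-module through $c$, so that $\Gamma:=S(c)=\operatorname{End}_O(V)$. Write
$$V=Ov_1\oplus\dots\oplus Ov_s,\qquad Ov_k\cong O/(d_k).$$
Let $e_k\in\Gamma$ be the projection onto $Ov_k$, and put $v_0=0$ and $e_0=0$. Each $b\in O$ acts on a $\Gamma$-module $M$ through the central element $b(c)$. We write $M[b]$ for the kernel of this action. Thus $\Delta_i=V[d_i]/V[d_{i-1}]$.

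Evaluation at $v_i$ identifies $\Gamma e_i=\operatorname{Hom}_O(Ov_i,V)$ with $V[d_i]$. Hence $\Gamma\cong\bigoplus_iV[d_i]$ as a $\Gamma$-module, and
$$0\to V[d_{i-1}]\to V[d_i]\to\Delta_i\to0 \tag{1}$$
is a projective resolution.

If $k<i$, both $d_{i-1}$ and $d_i$ kill $Ov_k$. If $k\ge i$, their kernels on $Ov_k$ are generated by $(d_k/d_{i-1})v_k$ and $(d_k/d_i)v_k$, respectively. Therefore
$$e_k\Delta_i=0\quad(k<i),\qquad e_k\Delta_i\cong B_i\quad(k\ge i), \tag{2}$$
and $e_i\Delta_i$ is generated by the class $\bar v_i$ of $v_i$.

So $\Delta_i$ is free over $B_i$ and has projective dimension at most one over $\Gamma$. We obtain a triangle functor and its right adjoint:
$$G_i=\Delta_i\otimes_{B_i}-\ :\ D^b(B_i)\to D^b(\Gamma),$$
$$H_i=\mathbf R\!\operatorname{Hom}_\Gamma(\Delta_i,-)\ :\ D^b(\Gamma)\to D^b(B_i).$$

**Lemma 3.** *Let $1\le j\le s$.*

(a) *If $M$ is a $\Gamma$-module with $e_{j-1}M=0$, then $H_jM\cong\operatorname{Hom}_\Gamma(\Delta_j,M)\cong e_jM$, the last map being evaluation at $\bar v_j$.*

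(b) *If $b\mid d_{j-1}$, then $H_j(V[b])$ is perfect over $B_j$.*

*Proof.* Let $\pi\in\Gamma$ send $v_j$ to $v_{j-1}$ and the other $v_k$ to zero. For any $\Gamma$-module $M$, evaluation at $v_k$ identifies $\operatorname{Hom}_\Gamma(V[d_k],M)$ with $e_kM$. By (1), the $O$-modules $\operatorname{Ext}^*_\Gamma(\Delta_j,M)$ are therefore the cohomology of the two-term complex
$$e_jM\xrightarrow{\ \pi\ }e_{j-1}M.$$
So whenever this map is surjective, $H_jM$ is its kernel, placed in degree zero. This proves (a).

For $M=V$, the map is the projection $O/(d_j)\to O/(d_{j-1})$. Hence $H_jV\cong B_j$. For $M=V/bV$ with $b\mid d_{j-1}$, it is the identity of $O/(b)$. Hence $H_j(V/bV)=0$. Thus $H_j$ sends the last three modules in the exact sequence
$$0\to V[b]\to V\xrightarrow{\ b\ }V\to V/bV\to0$$
to perfect complexes. Being a triangle functor, it does the same to the first. ∎

**Lemma 4.** *For $Y\in D^b(B_i)$, the unit $Y\to H_iG_iY$ is an isomorphism, and $H_jG_iY$ is perfect for all $j\ne i$.*

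*Proof.* The cyclic modules generate $D^b(B_i)$ as a triangulated category, so we may assume $Y=O/(a)$ with $a\mid q_i$.

By (2), we have $e_kG_iY=0$ for $k<i$, and $y\mapsto\bar v_i\otimes y$ is an isomorphism $Y\to e_iG_iY$. By Lemma 3(a), the unit is an isomorphism and $H_jG_iY=0$ for $j<i$.

Let $j>i$. Since $\Delta_i$ is free over $O/(q_i)$, multiplication by $q_i/a$ gives an isomorphism of $\Gamma$-modules
$$G_iY=\Delta_i/a\Delta_i\ \xrightarrow{\ \sim\ }\ \Delta_i[a]=V[ad_{i-1}]\big/V[d_{i-1}].$$
Both $ad_{i-1}$ and $d_{i-1}$ divide $d_i$, which divides $d_{j-1}$. So $H_jG_iY$ is perfect by Lemma 3(b). ∎

*Proof of Theorem 2.* The functor $G=\bigoplus_iG_i:\prod_iD^b(B_i)\to D^b(\Gamma)$ has right adjoint $H=(H_j)_j$.

**Both functors preserve perfect complexes.** For $G$, this holds because $G_iB_i=\Delta_i$ is perfect by (1). For $H$, it holds because $\Gamma\cong\bigoplus_kV[d_k]$ has a finite filtration with factors among the $\Delta_i$, and each $H_j\Delta_i=H_jG_iB_i$ is perfect by Lemma 4. Hence $G$, $H$, the unit and the counit descend to the singularity categories. The triangle identities persist, so the induced triangle functors $\bar G$ and $\bar H$ are adjoint.

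**$\bar G$ is fully faithful.** At an object $Y$ of the $i$-th factor, the unit has components $Y\to H_iG_iY$ and $0\to H_jG_iY$ for $j\neq i$. By Lemma 4, all of these become isomorphisms in the singularity categories. So $\bar G$ is fully faithful. In particular, its essential image $\mathcal T$ is a triangulated subcategory of $D_{sg}(\Gamma)$.

**$\bar G$ is dense.** We show by descending induction on $i$ that $\mathcal T$ contains every module $M$ with $e_kM=0$ for all $k<i$. For $i=s+1$, such a module is zero. For $i\le s$, Lemma 3(a) gives an evaluation map
$$\Delta_i\otimes_{B_i}e_iM\to M,\qquad \bar v_i\otimes y\mapsto y.$$
By (2), it is bijective on the $e_k$-parts for all $k\le i$. So its kernel and cokernel lie in $\mathcal T$ by induction. Its source also lies in $\mathcal T$, and therefore so does $M$.

The case $i=1$ says that $\mathcal T$ contains all modules. Hence $\mathcal T=D_{sg}(\Gamma)$. ∎

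## 3. Proof of Theorem 1

Fix a monic irreducible $f$. Its exponents in $d_0,d_1,\dots,d_s$ form a nondecreasing sequence whose distinct values are $0,t_1,\dots,t_r$. So its nonzero exponents in $q_1,\dots,q_s$ are exactly the gaps of $c$ at $f$.

By the Chinese remainder theorem, $\prod_iB_i$ is thus the product of the algebras $O/(f^m)$, one for each $f$ and each occurrence of a gap $m$ at $f$. The factors with $m=1$ are fields and have zero singularity category. Theorem 2 gives a triangle equivalence
$$D_{sg}(S(c))\ \simeq\ \prod_f\ \prod_{\text{gaps } m\ge2\text{ at }f}D_{sg}\big(O/(f^m)\big). \tag{3}$$

**(i) ⇒ (ii)** is trivial.

**(ii) ⇒ (iii).** We recover $\operatorname{Sg}(c)$ from the $R$-category $D_{sg}(S(c))$. Form the graph whose vertices are the isomorphism classes of indecomposable objects. Join two vertices if there is a nonzero morphism between them in either direction. Each vertex lies in one factor of (3), and no edge joins different factors.

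Consider the factor belonging to $A=O/(f^m)$. Since $A$ is self-injective, this factor is equivalent to $A\text{-}\underline{\mathrm{mod}}$. Its vertices are the nonprojective indecomposable modules
$$X_k=O/(f^k),\qquad 1\le k\le m-1.$$
A map from $X_k$ to a free $A$-module $F$ has image in $fF$, and every map $F\to X_1$ kills $fF$. So the surjection $X_k\to X_1$ is nonzero in the stable category.

Each factor of (3) therefore gives exactly one connected component, with $m-1$ vertices. The stable endomorphism algebra of $X_k$ is a nonzero quotient of $O/(f^k)$, so it is local with residue field $O/(f)$. Hence $\operatorname{Sg}(c)$ is the multiset, indexed by the connected components, of the pairs
$$(\text{residue field at any vertex},\ \ 1+\text{number of vertices}).$$
An $R$-linear equivalence preserves this multiset.

**(iii) ⇒ (i).** If $\operatorname{Sg}(c)=\operatorname{Sg}(c')$, the next lemma matches the algebras occurring in (3) for $c$ and $c'$ in isomorphic pairs. This gives the required triangle equivalence.

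**Lemma 5.** *If $f,g\in O$ are irreducible and $O/(f)\cong O/(g)$, then $O/(f^m)\cong O/(g^m)$ for all $m\ge1$.*

The lemma is known; see [LX] and [HLZ, §4]. We include a proof that covers inseparable polynomials. The derivative condition in it also appears in [Ma].

*Proof.* Choose roots $\alpha$ of $f$ and $\beta$ of $g$ with $R(\alpha)=R(\beta)$. They have the same multiplicity $\mu$ as roots of $f$ and $g$, namely the inseparable degree of this field over $R$. Write $\alpha=h(\beta)$ and $\beta=\ell(\alpha)$ with $h,\ell\in O$.

We can arrange that $h'(\beta)\ne0$. If $g'(\beta)\ne0$, replace $h$ by $h+g$ if necessary. If $g'(\beta)=0$, then differentiating $\ell(h(x))\equiv x\pmod g$ at $\beta$ gives $\ell'(\alpha)h'(\beta)=1$.

It follows that $\operatorname{ord}_\beta(u\circ h)=\operatorname{ord}_\alpha u$ for all $u\in O$, where $\operatorname{ord}$ denotes order of vanishing. Therefore
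$$f^m\mid u\iff\operatorname{ord}_\alpha u\ge m\mu\iff\operatorname{ord}_\beta(u\circ h)\ge m\mu\iff g^m\mid u\circ h.$$
So $u\mapsto u\circ h$ induces an injective algebra map $O/(f^m)\to O/(g^m)$. Both sides have dimension $m\,[R(\alpha):R]$, so it is an isomorphism. ∎

This completes the proof of Theorem 1.

**Remark.** Section 2 uses only that $O$ is a principal ideal domain and that $V$ is a finitely generated torsion $O$-module. So Theorem 2 holds for $\operatorname{End}_O(V)$ in that generality, with the same proof. For example, if $1=d_0\mid d_1\mid\dots\mid d_s$ are positive integers, then
$$D_{sg}\Big(\operatorname{End}_{\mathbb Z}\big(\textstyle\bigoplus_i\mathbb Z/d_i\mathbb Z\big)\Big)\simeq\prod_iD_{sg}\big(\mathbb Z/(d_i/d_{i-1})\mathbb Z\big).$$

## References

[CLW] X.-W. Chen, J. Liu and R. Wang, *Singular equivalences induced by bimodules and quadratic monomial algebras*, arXiv:2009.09356.

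[CPS] E. Cline, B. Parshall and L. Scott, *Stratifying endomorphism algebras*, Mem. Amer. Math. Soc. 124 (1996), no. 591.

[CX] Z. Chen and C. Xi, *Singular equivalences and homological conjectures*, arXiv:2603.20643.

[HLZ] J. Hu, Y.-Z. Liu and T. Zhao, *Support τ-tilting posets and Hochschild reconstruction for matrix centralizer algebras*, arXiv:2608.15460.

[KIWY] M. Kalck, O. Iyama, M. Wemyss and D. Yang, *Frobenius categories, Gorenstein algebras and rational surface singularities*, Compos. Math. 151 (2015), 502–534.

[KK] M. Kalck and J. Karmazyn, *Noncommutative Knörrer type equivalences via noncommutative resolutions of singularities*, arXiv:1707.02836.

[LX] X. Li and C. Xi, *Stable equivalences and homological dimensions*, arXiv:2511.19051.

[Ma] M. Maassarani, *On some local rings*, arXiv:2512.19197.

[Or] D. Orlov, *Triangulated categories of singularities and D-branes in Landau–Ginzburg models*, Proc. Steklov Inst. Math. 246 (2004), 227–248.

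[Ri] J. Rickard, *Derived categories and stable equivalence*, J. Pure Appl. Algebra 61 (1989), 303–317.
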